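# A sharp bound on the propagator of higher derivative path integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Euclidean path integrals on an interval of length $t$ whose action is quadratic in a field and its first $n$ derivatives. After writing the propagator in closed form at every order, we examine the coefficient $\Lambda$ that couples the highest boundary derivatives at the two ends. The gradient of the Casimir force is $\Lambda^2/2$. From an exact sum rule we show that $|\Lambda|\le \pi n/2t$ for every stable action, whatever its coefficients and for any number of field components. The factor $\pi/2$ is optimal: the largest value of $t|\Lambda|$ for a scalar field falls short of $\pi n/2$ by an amount of exact order $\ln^2 n$. The massless theory, for which $t|\Lambda|=n$, is thus not the extreme case.

## I. INTRODUCTION

The subject of this paper is the path integral

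$$
K(\mathbf X,\mathbf X';t)=\int_{\mathbf X(0)=\mathbf X} d[x]\;\delta(\mathbf X(t)-\mathbf X')\exp\Big(-\frac12\int_0^t ds\sum_{l=0}^n a_l\Big[\frac{d^lx}{ds^l}\Big]^2\Big),\tag{1}
$$

where $a_n=1$ and $\mathbf X=(x,\dot x,\dots,x^{(n-1)})$. The case $n=2$, which describes stiff polymers and membranes, was evaluated by Kleinert [1], and its functional determinant was reconsidered in [2]. Dean, Miao and Podgornik [3] expressed the propagator of order $n$ through a correlation matrix and the solution of an algebraic Riccati equation, which they solved for $n=2,3$. They also identified the bulk free energy per unit length $\mu$, and later studied Casimir interactions in generalized Brazovskii media [4].

At high order the exact formulas are ratios of large determinants, from which the size of the finite $t$ corrections cannot be read off. We ask how strongly the two ends of the interval can be coupled. The only assumption is stability,

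$$
\sum_{l=0}^n a_l\,q^{2l}\ge0\qquad\text{for all real }q.\tag{2}
$$

This allows negative coefficients, oscillating correlations and critical points. The quantity of interest is

$$
\Lambda(t)=\frac{\partial^2\ln K(\mathbf X,\mathbf X';t)}{\partial X_{n-1}\,\partial X'_{n-1}},\tag{3}
$$

which does not depend on $\mathbf X$ or $\mathbf X'$. We prove two results.

**(A)** For every stable action and every $t>0$,

$$
|\Lambda(t)|\le\frac{\pi n}{2t}.\tag{4}
$$

The same holds for the multicomponent actions defined in Section II. There $n$ is the total number of variables in $\mathbf X$, $\Lambda$ is a matrix, and $|\Lambda|$ is the sum of its singular values.

**(B)** Let $c_n$ be the supremum of $t|\Lambda(t)|$ over all stable actions of the form (1). There is an absolute constant $C$ such that, for all $n\ge1$,

$$
\frac{\ln^2(n+1)}{512\pi}\le\frac{\pi n}{2}-c_n\le C\ln^2(n+1).\tag{5}
$$

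The closest earlier work is in approximation theory. Improving a result of Kós [5], Denisov and Erdélyi showed that a sum $g$ of $n$ nongrowing exponentials satisfies $|g(t)|^2\le(\pi^2n^2/4t)\int_0^t|g|^2$; see Eq. (1.5) of [6], and [7] for recent bounds on extrapolation. As explained in Section III, this is the statement that $\int_t^\infty\Lambda^2\le\pi^2n^2/4t$ for a scalar field. For $\Lambda$ itself, combined with the Cauchy–Schwarz inequality, it gives only a bound of order $n^2/t$. Result (A) bounds the integrand at every point, and (B) shows that this pointwise bound is optimal. For several components, the doubling of the fluctuation determinant was proved in [8] for imaginary frequencies, with an unspecified constant. To our knowledge (A) and (B) are new.

Section II gives the propagator in closed form, and Section III relates $\Lambda$ to the Casimir force. In Section IV we derive the sum rule and prove (A). Section V compares with Kleinert's formula, and Section VI proves (B).

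## II. THE PROPAGATOR AT ARBITRARY ORDER

This section assembles standard tools, namely the Girsanov transformation and the polynomial solution of Riccati equations known in control theory [9,10].

We work in the general setting of [3]. Let $\mathbf X\in\mathbb R^n$ obey $d\mathbf X=W\mathbf X\,ds+\sigma\,d\mathbf B$, where $\mathbf B$ is an $m$-dimensional Brownian motion, and put $D=\sigma\sigma^T$. The propagator is

$$
K(\mathbf X,\mathbf X';t)=\mathbb E^{\mathbf X}\Big[\delta(\mathbf X(t)-\mathbf X')\exp\Big(-\frac12\int_0^t ds\,\mathbf X\cdot U\mathbf X\Big)\Big].\tag{6}
$$

We assume that the columns of $\sigma,W\sigma,\dots,W^{n-1}\sigma$ span $\mathbb R^n$, so that $K$ is a function. We call the action *stable* if the Riccati equation

$$
SDS-W^TS-SW-U=0\tag{7}
$$

has a real symmetric solution for which every eigenvalue of $H=DS-W$ has nonnegative real part. This is always so when $U\ge0$ [11].

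With $\mu=\frac12\mathrm{Tr}\,DS$, Itô's formula and Eq. (7) give

$$
-\frac12\int_0^t\mathbf X\cdot U\mathbf X\,ds=\Big[\frac12\mathbf X\cdot S\mathbf X\Big]_0^t-\mu t-\int_0^t\sigma^TS\mathbf X\cdot d\mathbf B-\frac12\int_0^t|\sigma^TS\mathbf X|^2ds .
$$

The exponential of the last two terms is the Girsanov density that changes the drift from $W\mathbf X$ to $-H\mathbf X$. It is a true martingale because the drift is linear. Hence

$$
K=\frac{e^{-\mu t}}{\sqrt{\det(2\pi\Sigma_t)}}\exp\Big(\frac12\mathbf X'\cdot S\mathbf X'-\frac12\mathbf X\cdot S\mathbf X-\frac12\mathbf Y\cdot\Sigma_t^{-1}\mathbf Y\Big),\tag{8}
$$

where $\mathbf Y=\mathbf X'-e^{-tH}\mathbf X$ and $\Sigma_t=\int_0^te^{-sH}De^{-sH^T}ds$ is positive definite.

For the action (1) we have $W_{ij}=\delta_{i+1,j}$, $\sigma=(0,\dots,0,1)^T$ and $U=\mathrm{diag}(a_0,\dots,a_{n-1})$, with indices running from $0$ to $n-1$. By Eq. (2) there is a real polynomial

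$$
p(z)=\sum_{l=0}^np_lz^l=\prod_{j=1}^n(z+\omega_j),\qquad \mathrm{Re}\,\omega_j\ge0,
$$

such that $p(z)p(-z)=\sum_l(-1)^la_lz^{2l}$. Define $S$ by

$$
\sum_{i,j}S_{ij}y^iz^j=\frac{p(y)p(z)-\sum_la_l(yz)^l}{y+z}.\tag{9}
$$

The numerator vanishes at $y=-z$, so this is a polynomial. Comparing coefficients gives $S_{ij}=\sum_{l=0}^i(-1)^lp_{i-l}\,p_{j+1+l}$ for $i\le j$, where $p_l=0$ for $l>n$.

To verify Eq. (7), put $\mathbf z=(1,z,\dots,z^{n-1})^T$ and define $\mathbf y$ similarly. Then $W\mathbf z=z\mathbf z-z^n\sigma$ and $\sigma^TS\mathbf z=p(z)-z^n$, so that

$$
\mathbf y^T(W^TS+SW)\mathbf z=[p(y)-y^n][p(z)-z^n]-\mathbf y^TU\mathbf z .
$$

This is Eq. (7). Moreover $H\mathbf z=p(z)\sigma-z\mathbf z$. Thus the eigenvalues of $H$ are the $\omega_j$, the action is stable, and $\mu=\frac12\sum_j\omega_j$. For $n=2,3$, Eq. (9) gives the matrices $S_L$ of [3].

Let $\xi_j=\prod_{i\ne j}(d/ds+\omega_i)\,x$. Under the new drift these variables obey $d\xi_j=-\omega_j\xi_j\,ds+dB$, and the determinant of the map $\mathbf X\mapsto\xi$ is $\pm\prod_{i<j}(\omega_i-\omega_j)$. With

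$$
\Gamma_{ij}=\frac{1-e^{-(\omega_i+\omega_j)t}}{\omega_i+\omega_j}
$$

we therefore have

$$
\det\Sigma_t=\frac{\det\Gamma}{\prod_{i<j}(\omega_i-\omega_j)^2},\qquad
\mathbf Y\cdot\Sigma_t^{-1}\mathbf Y=\sum_{i,j}(\xi_i'-e^{-\omega_it}\xi_i)(\Gamma^{-1})_{ij}(\xi_j'-e^{-\omega_jt}\xi_j).\tag{10}
$$

Degenerate frequencies are obtained by continuity. Equations (8)–(10) give the propagator at every order.

## III. THE END-TO-END COUPLING AND THE CASIMIR FORCE

The only term in the exponent of Eq. (8) that involves both ends is $\mathbf X\cdot S_C\mathbf X'$, with $S_C=e^{-tH^T}\Sigma_t^{-1}$. The general form of Eq. (3) is the $m\times m$ matrix

$$
\Lambda(t)=\sigma^Te^{-tH^T}\Sigma_t^{-1}\sigma .\tag{11}
$$

For a scalar field, $\Lambda=\sum_{i,j}e^{-\omega_it}(\Gamma^{-1})_{ij}$.

The Casimir force between clamped ends, in units of $k_BT$, is

$$
f(t)=\mu+\frac{d}{dt}\ln K(\mathbf 0,\mathbf 0;t)=-\frac12\frac{d}{dt}\ln\det\Sigma_t=-\frac12\mathrm{Tr}\,\sigma^T\tilde\Sigma_t^{-1}\sigma,
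$$

where $\tilde\Sigma_t=e^{tH}\Sigma_te^{tH^T}=\int_0^te^{sH}De^{sH^T}ds$. Since $\tilde\Sigma_t^{-1}e^{tH}=S_C$, one more derivative gives

$$
f'(t)=\frac12\mathrm{Tr}\,\Lambda^T\Lambda .\tag{12}
$$

The force is therefore negative and nondecreasing. It tends to zero because $\det\Sigma_t$ grows at most polynomially, and so $f(t)=-\frac12\int_t^\infty\mathrm{Tr}\,\Lambda^T\Lambda$.

For a scalar field, the functions $g(s)=\sigma^Te^{-sH^T}\mathbf c$ are the solutions of $p(d/ds)g=0$, and $\Sigma_t$ is their Gram matrix in $L^2[0,t]$. The reproducing kernel of this space equals $\Lambda$ at $(t,0)$ and $-2f$ at $(t,t)$. The latter value is the maximum of $|g(t)|^2/\int_0^t|g|^2$, which explains the comparison with [6] made in the Introduction.

## IV. A SUM RULE FOR THE COUPLING

We express $\Lambda$ through the argument of a function with positive real part. This device is familiar from the trace formulas of Gesztesy and Simon [12]. What is special here is that the argument turns out to be a sawtooth, whose phase differs from a linear one by a monotone function with total increase $2\pi n$.

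As $\Lambda$ is continuous in $H$, we may replace $H$ by $H+\epsilon$ and assume that all its eigenvalues have strictly positive real part. The product $t\Lambda$ is unchanged by $(H,t)\to(tH,1)$, so we set $t=1$. Finally, the change of variables $\mathbf X\to\Sigma_1^{-1/2}\mathbf X$ leaves $\Lambda$ unchanged and makes $\Sigma_1=I$. We keep the name $H$ for the transformed drift matrix and write $u$ for the transformed $\sigma$.

Let $R$ be any unitary $m\times m$ matrix, and put

$$
v=e^{-H}uR,\qquad w=u-v,\qquad Z=uw^*-H .
$$

Then $u^*v=\Lambda^TR$. Integrating the derivative of $e^{-sH}uu^*e^{-sH^*}$ over $[0,1]$ gives the first of the relations

$$
H+H^*=uu^*-vv^*,\qquad Z+Z^*=ww^*,\tag{13}
$$

and the second follows from it. The eigenvalues of $Z$ thus have nonnegative real part. None is imaginary: the corresponding eigenvector would be annihilated by $w^*$, and would then be an eigenvector of $H$ with imaginary eigenvalue.

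### A. The monotone phases

Define

$$
N_u(z)=I+w^*(z-H)^{-1}u,\qquad N_v(z)=I+w^*(z-H)^{-1}v .
$$

From $z+Z=z-H+uw^*$ we obtain $\det N_u=\det(z+Z)/\det(z-H)$ and

$$
\Theta(z):=N_u^{-1}N_v=I-w^*(z+Z)^{-1}w,\qquad \det\Theta=\frac{\det(z-Z^*)}{\det(z+Z)} .\tag{14}
$$

In particular $N_u$ and $N_v$ are invertible on the imaginary axis $z=ik$.

On this axis the resolvent $\rho=(ik+Z)^{-1}$ satisfies $\rho+\rho^*=\rho^*ww^*\rho$, by Eq. (13). It follows that $\Theta^*\Theta=I$ and $\Theta^*w^*\rho=-w^*\rho^*$. Since $d\Theta/dk=iw^*\rho^2w$, the unitary matrix $T(k)=\Theta(ik)^{-1}R$ obeys

$$
\frac{dT}{dk}=i\,(w^*\rho^*\rho\,w)\,T .
$$

The eigenvalues of an analytic unitary family can be labelled analytically [13]; we write them as $e^{i\psi_j(k)}$, $j=1,\dots,m$. The matrix in parentheses is nonnegative, so first order perturbation theory gives $\psi_j'\ge0$. By Eq. (14), $\det\Theta$ has $n$ zeros in the right half plane and $n$ poles in the left one. Hence

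$$
\psi_j'\ge0,\qquad\sum_{j=1}^m\int_{-\infty}^\infty d\psi_j=2\pi n .\tag{15}
$$

### B. A function with positive real part

The combination $A(z)=N_v(z)-e^{-z}N_u(z)R$ can be written

$$
A(z)=I-e^{-z}R+w^*g(z)R,\qquad g(z)=\int_0^1e^{-sH}e^{-(1-s)z}u\,ds .\tag{16}
$$

It is therefore entire, and bounded for $\mathrm{Re}\,z\ge0$. The function

$$
G(z)=A(z)\,\big[I-v^*(z+H^*)^{-1}w\big]
$$

is then analytic and bounded in the closed right half plane. On the imaginary axis the second factor is $N_v^*$, so

$$
G(ik)=N_v\,\big[I-e^{-ik}T(k)\big]\,N_v^* .\tag{17}
$$

For real $x\to+\infty$ we have

$$
G(x)=I+\frac{u^*v-v^*u}{x}+O(x^{-2}).\tag{18}
$$

Since $e^{-ik}T$ is unitary, $G+G^*\ge0$ on the axis. The Poisson formula and the minimum principle, together with Eq. (18), then give $G+G^*>0$ for $\mathrm{Re}\,z>0$. Consequently $\mathrm{Im}\,\mathrm{Tr}\ln G$, taken with the principal logarithm, is harmonic there and bounded by $m\pi/2$. It is continuous up to the axis, apart from the isolated zeros of $\det G$.

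To find its boundary values, deform $N_v$ to $I$ in Eq. (17) through invertible complex matrices. The eigenvalues remain nonzero and in the closed right half plane, so the sum of their arguments varies continuously. This sum is also fixed modulo $2\pi$, and hence it is constant. Therefore

$$
\mathrm{Im}\,\mathrm{Tr}\ln G(ik)=\sum_j\chi(\vartheta_j),\qquad\vartheta_j(k)=k-\psi_j(k),
$$

where $\chi(\vartheta)=\arg(1-e^{-i\vartheta})$ is the $2\pi$-periodic sawtooth equal to $(\pi-\vartheta)/2$ on $(0,2\pi)$. Comparing the Poisson formula with Eq. (18) gives

$$
2\,\mathrm{Im}\,\mathrm{Tr}(\Lambda^TR)=\lim_{x\to\infty}\frac1\pi\sum_j\int_{-\infty}^\infty\frac{x^2}{x^2+k^2}\,\chi(\vartheta_j)\,dk .\tag{19}
$$

### C. The sum rule and the bound

In the $j$th term of Eq. (19) write $dk=d\vartheta_j+d\psi_j$. The sawtooth has the periodic Lipschitz primitive $\Xi(\vartheta)=-\sum_{l\ge1}l^{-2}\cos l\vartheta$. After an integration by parts and the substitution $k=xy$, the contribution of $d\vartheta_j$ to the integral is

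$$
\int_{-\infty}^\infty\frac{2y}{(1+y^2)^2}\,\Xi\big(xy-\psi_j(xy)\big)\,dy .
$$

By dominated convergence, $\psi_j(xy)$ may be replaced by $\psi_j(\pm\infty)$ on the two half lines as $x\to\infty$. The integral then tends to zero by the Riemann–Lebesgue lemma. In the contribution of $d\psi_j$ the limit can be taken directly, by Eq. (15). We arrive at the sum rule

$$
\mathrm{Im}\,\mathrm{Tr}(\Lambda^TR)=\frac1{2\pi}\sum_j\int\chi(\vartheta_j)\,d\psi_j=\frac{\pi n}2-\frac1{4\pi}\sum_j\int\phi_j\,d\psi_j ,\tag{20}
$$

where $\phi_j\in[0,2\pi)$ denotes $\vartheta_j$ reduced modulo $2\pi$.

The last integrals are nonnegative. Choose $R=iO$, with $O$ the orthogonal factor in the polar decomposition of $\Lambda$. The left side of Eq. (20) is then the sum $|\Lambda|$ of the singular values. Restoring $t$, this proves (A).

Since $\mathrm{Tr}\,\Lambda^T\Lambda\le|\Lambda|^2$, Eq. (12) and two integrations give, for every stable action and $t\le t'$,

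$$
0\le f'(t)\le\frac{\pi^2n^2}{8t^2},\qquad 0<-f(t)\le\frac{\pi^2n^2}{8t},\qquad
1\le\frac{e^{\mu t}K(\mathbf 0,\mathbf 0;t)}{e^{\mu t'}K(\mathbf 0,\mathbf 0;t')}\le\Big(\frac{t'}{t}\Big)^{\pi^2n^2/8}.\tag{21}
$$

For a scalar field the middle inequality is that of Denisov and Erdélyi. The last one quantifies ground state dominance at finite $t$, uniformly up to criticality.

## V. KLEINERT'S PATH INTEGRAL AND REAL FREQUENCIES

For $n=2$, with $s_i=\sinh\omega_it$ and $C_i=\cosh\omega_it$, inverting $\Gamma$ gives

$$
\Lambda=\frac{(\omega_1^2-\omega_2^2)(\omega_1s_2-\omega_2s_1)}{(\omega_1^2+\omega_2^2)s_1s_2-2\omega_1\omega_2(C_1C_2-1)} .
$$

This agrees with the velocity–velocity element of $S_C$ in [1,3]. At the Brazovskii critical point $\omega_{1,2}=\pm iq$, with $\theta=qt$, it becomes

$$
t\Lambda=\frac{2\theta(\theta\cos\theta-\sin\theta)}{\theta^2-\sin^2\theta}.
$$

The massless limit $\theta\to0$ gives $t|\Lambda|=2$, whereas $\theta=\pi/2$ gives the larger value $4\pi/(\pi^2-4)$. When $\theta$ is a multiple of $2\pi$, the position–position element of $S_C$ is $2q^2/t$. Thus a bound independent of the coefficients cannot hold for the whole matrix $S_C$.

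At any order the massless action has $\det\Sigma_t\propto t^{n^2}$, and hence $t|\Lambda|=n$. This value can be exceeded only with complex frequencies. Indeed, for real $\omega_j$ we have $\det\Gamma=\frac1{n!}\int_{[0,t]^n}[\det(e^{-\omega_is_j})]^2d^ns$, and the Harish-Chandra–Itzykson–Zuber formula [14] gives

$$
\det\Sigma_t\propto t^{n^2}\int_{[0,1]^n}d^ns\prod_{i<j}(s_i-s_j)^2\Big[\int_{U(n)}dV\,e^{-t\,\mathrm{Tr}\,\mathrm{diag}(\omega)V\mathrm{diag}(s)V^*}\Big]^2 .
$$

The integral is a positive superposition of exponentials in $t$, so its logarithm is convex. Equation (12) then gives $t|\Lambda|\le n$.

## VI. THE OPTIMAL CONSTANT AT HIGH ORDER

We now take $m=1$, keep the normalizations of Section IV, and drop the index on $\psi$, $\vartheta$ and $\phi$. By Eq. (20), the problem is to find how small $\int\phi\,d\psi$ can be.

### A. Lower bound on the deficit

Choose $R$ as in the proof of (A). Let $y_j+ik_j$, with $y_j>0$, be the $n$ zeros of $\Theta$, and let $P_y(k)=y/[\pi(y^2+k^2)]$. Then $\psi'(k)=2\pi\sum_jP_{y_j}(k-k_j)$, so that

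$$
\frac{\pi n}2-|\Lambda|=\frac12\sum_{j=1}^n\gamma_j,\qquad\gamma_j=(P_{y_j}*\phi)(k_j).\tag{22}
$$

We bound $\gamma_j$ in two ways. First, $\Theta(z)-Re^{-z}$ is bounded and analytic in the right half plane. Its modulus is $|1-e^{-i\vartheta}|\le\phi$ on the axis, and $e^{-y_j}$ at the $j$th zero of $\Theta$. The Poisson formula gives

$$
\gamma_j\ge e^{-y_j}.\tag{23}
$$

Second, put $\ell(k)=1+[\psi(k)-\psi(-\infty)]/2\pi$, which increases from $1$ to $n+1$. We have $\phi=\pi-2\chi(\vartheta)$, and the oscillation of $\Xi$ is $\pi^2/4$. Hence, for any $d\ge4\pi\ell(k)$,

$$
\int_{k-d}^k\phi\,dk'\ge\int_{k-d}^k\phi\,d\vartheta\ge\pi\big[d-2\pi(\ell(k)-1)\big]-\frac{\pi^2}2\ge\frac{\pi d}2 .
$$

Take $d=\max(y,4\pi\ell(k))$. Since $P_y\ge y/2\pi d^2$ on $[0,d]$, we get $(P_y*\phi)(k)\ge y/4d$. Using $P_y\ge\frac12P_{2y}=\frac12P_y*P_y$, we conclude that

$$
\gamma_j\ge\frac18\int P_{y_j}(k-k_j)\min\Big(1,\frac{y_j}{4\pi\ell(k)}\Big)dk .\tag{24}
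$$

By considering separately $y\le\frac12\ln\ell$ and $y\ge\frac12\ln\ell$, one sees that for all $y>0$ and $\ell\ge1$

$$
e^{-y}+\frac18\min\Big(1,\frac y{4\pi\ell}\Big)\ge\frac{\ln\ell}{64\pi\ell}.
$$

Add Eqs. (23) and (24) and sum over $j$. As $\sum_jP_{y_j}(k-k_j)\,dk=d\ell$, the result is

$$
2\sum_j\gamma_j\ge\int_1^{n+1}\frac{\ln\ell}{64\pi\ell}\,d\ell=\frac{\ln^2(n+1)}{128\pi}.
$$

With Eq. (22), this is the left inequality in Eq. (5). It extends to critical actions by continuity.

### B. Actions that nearly attain the bound

It suffices to treat large $n$. We place the frequencies on a lattice of spacing $2\pi$, and add $O(\ln^2n)$ further ones given by the zeros of a rational function of Newman's type [15].

For an integer $J\ge2$ put

$$
\mathcal I=[-2\pi J,2\pi J],\qquad L=2\pi(J+1),\qquad b=\lceil\log_2(2J+1)\rceil,\qquad r=\lceil4\log_3J\rceil,
$$

and define

$$
\Pi(k)=\prod_{i=-b}^{b}\Big(\frac{\lambda(k)-2^i}{\lambda(k)+2^i}\Big)^r,\qquad\lambda(k)=\frac{L-k}{L+k}.
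$$

On $\mathcal I$ we have $2^{-b}\le\lambda\le2^b$. Every fraction then has modulus at most $1$, and at least one has modulus at most $1/3$. For real $|k|\ge L$ we have $\lambda\le0$ or $\lambda=\infty$, and every fraction has modulus at least $1$. Thus

$$
|\Pi|\le J^{-4}\ \text{ on }\mathcal I,\qquad|\Pi|\ge1\ \text{ for real }|k|\ge L .\tag{25}
$$

Given $n$, choose the largest $J$ with $2J+1+r(2b+1)\le n$, so that $n=2J+O(\ln^2n)$. Form a list $\kappa_1,\dots,\kappa_n$, with repetitions, consisting of the points $2\pi j$ for $|j|\le J$, the $r(2b+1)$ zeros of $\Pi$, and as many extra copies of $0$ as are needed. The list is real and symmetric under $\kappa\to-\kappa$. The frequencies

$$
\omega_j=\epsilon+i\kappa_j,\qquad\epsilon=J^{-4},
$$

therefore define a real stable action of the form (1). We show that, for a suitable $R$, the phase $\phi$ is small throughout $\mathcal I$.

*Choice of $R$.* With $v_0=e^{-H}u$, Eq. (16) reads

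$$
A=(1-v_0^*g)-R\,(e^{-z}-u^*g),
$$

where the two brackets do not depend on $R$. Multiply the identity $(ik-H)g=v_0-e^{-ik}u$ by $g^*$, take real parts and use Eq. (13). This shows that the two brackets have equal modulus at $z=ik$. We can therefore choose $|R|=1$ so that $A(ik_0)=0$ at the left endpoint $k_0=-2\pi J$. By Eq. (17) we may then take $\vartheta(k_0)=0$.

*Zeros of $A$.* By Eq. (14),

$$
\det(z-H)\,A(z)=\det(z-Z^*)-Re^{-z}\det(z+Z).
$$

The zeros of the right side are symmetric under $z\to-\bar z$. They include the $\omega_j$, because $A$ is entire. Hence $A$ vanishes at all the points $-\bar\omega_j$, counted with multiplicity.

*Smallness of $A$ on $\mathcal I$.* Put $F(k)=A(ik)/(k-k_0)$. By Eq. (16) and the Paley–Wiener theorem, $F(k)=\int_0^1h(s)e^{-iks}ds$ with $h\in L^2[0,1]$. Any function of this form satisfies, on the real line,

$$
\sup|F|^2\le\sum_{j\in\mathbb Z}|F(2\pi j)|^2=\frac{\|F\|^2}{2\pi},\tag{26}
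$$

where $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

The shifted function $F_\epsilon(k)=F(k+i\epsilon)$ vanishes at all the $\kappa_j$. So $F_\epsilon/\Pi$ is entire, belongs to the same Paley–Wiener space, and vanishes at $2\pi j$ for $|j|\le J$. At the other lattice points its modulus is at most $|F_\epsilon|$. Equations (25) and (26) now give $|F_\epsilon|\le J^{-4}\|F_\epsilon\|/\sqrt{2\pi}$ on $\mathcal I$. The integral representation also gives $\|F_\epsilon\|\le e^\epsilon\|F\|$ and $|F-F_\epsilon|\le(e^\epsilon-1)\|F\|/\sqrt{2\pi}$. Hence

$$
\sup_{\mathcal I}|F|\le J^{-4}\|F\| .\tag{27}
$$

By Eq. (26), the interval $|k-k_0|\le1$ carries at most a fraction $1/\pi$ of $\|F\|^2$. Also $|A|^2=2\,\mathrm{Re}\,G$ on the axis, by Eq. (17). With $z_0=1+ik_0$, the Poisson formula gives

$$
\|F\|^2\le3\int\frac{|A(ik)|^2\,dk}{1+(k-k_0)^2}=6\pi\,\mathrm{Re}\,G(z_0).
$$

Combining this with Eq. (27), we find

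$$
\mathrm{Re}\,G(ik)\le3\pi|\mathcal I|^2J^{-8}\,|G(z_0)|\qquad\text{for }k\in\mathcal I.\tag{28}
$$

*Smallness of the phase.* The function $\mathrm{Re}(1/G)$ is positive and harmonic in the right half plane, so it dominates the Poisson integral of its boundary values. Thus

$$
\int_{\mathcal I}\mathrm{Re}\frac1{G(ik)}\,dk\le\frac{\pi(1+|\mathcal I|^2)}{|G(z_0)|}.
$$

On the axis $\mathrm{Re}\,G\cdot\mathrm{Re}(1/G)=\sin^2(\vartheta/2)$, again by Eq. (17). With Eq. (28) this yields

$$
\int_{\mathcal I}\sin^2(\vartheta/2)\,dk=O(J^{-4}).\tag{29}
$$

Since $\mathrm{Re}\,G>0$ in the right half plane, every zero of $G$ on the axis is simple, with $G'>0$ there. By Eq. (17), this means that $\vartheta'>0$ whenever $\vartheta$ is a multiple of $2\pi$. Hence $\vartheta>0$ for $k>k_0$.

Suppose that $\vartheta$ reached the value $1/J$ in $\mathcal I$, and let $k_1$ be the first point where it does. As $\vartheta'\le1$, the interval of length $1/2J$ ending at $k_1$ lies in $\mathcal I$, and $1/2J\le\vartheta\le1/J$ on it. This interval contributes at least $\sin^2(1/4J)/2J$ to Eq. (29). That is of order $J^{-3}$, which is impossible for large $J$. Therefore $0\le\vartheta\le1/J$ throughout $\mathcal I$.

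It follows that $\psi=k-\vartheta$ increases by at least $4\pi J-1$ across $\mathcal I$. By Eq. (15), its total increase outside $\mathcal I$ is at most $2\pi n-4\pi J+1$. The sum rule (20) now gives

$$
\frac{\pi n}2-|\Lambda|\le\frac1{4\pi}\int\phi\,d\psi\le\frac n{2J}+\frac{2\pi n-4\pi J+1}{2}=O(\ln^2n).
$$

This is the right inequality in Eq. (5), and completes the proof of (B).

## VII. CONCLUSIONS

We have bounded the coupling between the two ends of a higher derivative path integral in terms of its order alone. The bound comes from the sum rule (20), which writes $t\Lambda$ as the integral of a sawtooth against a positive measure of total mass $n$. For the Casimir force between clamped ends the picture is as follows.

(i) For any stable action, with any number of components, the force gradient is at most $\pi^2n^2/8t^2$.

(ii) For a scalar field with real frequencies it is at most $n^2/2t^2$, the value in the massless theory.

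(iii) With complex frequencies, the supremum of $t^2f'$ is $\pi^2n^2/8$ less a term of exact order $n\ln^2n$. It is approached by nearly critical actions whose soft wave numbers are mostly spaced by $2\pi/t$.

The optimality shown here concerns $\Lambda$ and $f'$. We do not claim it for the two integrated inequalities in Eq. (21), since the actions of Section VI are tuned to a single value of $t$. We have also not determined the coefficient of $\ln^2n$ in Eq. (5), or the optimal bound when a minimum decay rate $\mathrm{Re}\,\omega_j$ is prescribed.
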